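\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,booktabs,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\defs}{\coloneqq}
\newcommand{\tmax}{T_{\max}}
\newcommand{\hT}{\widehat T}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ure}{\mathrm{e}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\setkomafont{title}{\normalfont\Large}
\title{A short proof of chemotactic collapse in logistic-type
parabolic--elliptic Keller--Segel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
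\begin{abstract}
\noindent
Black, Fuest and Lankeit showed that radial solutions of
\[
  u_t=\nabla\cdot\big((u+1)^{m-1}\nabla u-u\nabla v\big)+\lambda u-\mu u^{1+\kappa},
  \qquad 0=\Delta v-g+u
\]
in a ball of $\R^n$, $n\ge3$, where $g$ is either the mean of $u$ or $v$ itself,
blow up in finite time if they start concentrated, obey $u\le K|x|^{-p}$,
and $m$ and $\kappa$ are suitably small.
We prove this theorem in its whole parameter range by a short elementary argument.
It treats both systems at once and needs only two integrations by parts
in the evolution of a weighted local mass.\\[0.5em]
We also derive the required pointwise bounds directly from the maximum principle.
For $g=v$ this yields the exponent $p=\frac{2(n-1)}{m}$, which enlarges the range of blow-up:
if $m=1$ and $\lambda,\mu>0$ are constant, it suffices that $\kappa<\frac14$ for $n=3$
and $\kappa<\frac{n}{4(n-1)}$ for $n\ge4$.
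\end{abstract}

\section{Introduction}

How much work does it take to see that chemotactic aggregation can defeat a superlinear death rate?

For parabolic--elliptic versions of the Keller--Segel model \cite{KS} without cell kinetics,
blow-up has short classical proofs. They rest on the mass contained in concentric balls \cite{JL}
or on moments of the density \cite{BHN,Nagai}.
A logistic source makes matters harder, since it can remove the very mass that drives the collapse.
Indeed, sufficiently strong quadratic damping keeps all solutions bounded \cite{TW}.

We consider the problem
\begin{equation}\label{prob}
\begin{cases}
 u_t=\nabla\cdot\big((u+1)^{m-1}\nabla u-u\nabla v\big)+\lambda(|x|)u-\mu(|x|)u^{1+\kappa}
   &\text{in }\Omega\times(0,\tmax),\\
 0=\Delta v-g+u &\text{in }\Omega\times(0,\tmax),\\
 \partial_\nu u=\partial_\nu v=0 &\text{on }\partial\Omega\times(0,\tmax),\\
 u(\cdot,0)=u_0 &\text{in }\Omega
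\end{cases}
\end{equation}
in a ball $\Omega$, in the two variants
\[
 \text{(JL)}\quad g=\frac1{|\Omega|}\int_\Omega u
 \qquad\qquad\text{and}\qquad\qquad
 \text{(PE)}\quad g=v.
\]
Winkler found blow-up for $m=1$ and certain $\kappa>0$, first in (JL) for $n\ge5$ \cite{W11}
and then in (PE) for $n\ge3$ \cite{W18}.
The former result was carried over to nonlinear diffusion in \cite{LMZ}.
Black, Fuest and Lankeit \cite{BFL} extended the method of \cite{W18} to both variants of \eqref{prob}
and put it in conditional form: a bound $u\le K|x|^{-p}$ forces concentrated solutions to blow up,
for $m$ and $\kappa$ in a range determined by $p$.

Later work has widened the scope of this method.
Tanaka \cite{Tanaka} allowed nonlinear sensitivities in (PE), following the scheme of \cite{BFL}.
Fuest \cite{F21} reached much larger $\kappa$ in (JL) with $m=1$.
His argument uses the same functional together with the radial monotonicity of solutions,
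and does not cover (PE).
We know of no proof of the conditional theorem that departs from the scheme of \cite{W18,BFL}.

\paragraph{Main results.}
The purpose of this note is to give a simpler one. Throughout, we assume that
\begin{equation}\label{par}
 n\ge3,\quad \Omega=B_R(0)\subset\R^n,\quad R,m,\mu_1>0,\quad \kappa,\alpha\ge0,\quad 0<M_1<M_0,
\end{equation}
that
\begin{equation}\label{coef}
 \lambda,\mu\colon[0,R]\to[0,\infty)\ \text{are H\"older continuous with}\ \mu(r)\le\mu_1r^\alpha,
\end{equation}
and that
\begin{equation}\label{init}
 u_0\colon\Ombar\to[0,\infty)\ \text{is radial and H\"older continuous with}\ \int_\Omega u_0=M_0.
\end{equation}
By $\tmax$ we always mean the maximal existence time of the classical solution $(u,v)$ of \eqref{prob}.

\begin{theorem}\label{th:main}
Let $p\ge n$ and $K,T>0$, and suppose that
\begin{equation}\label{cond}
 (p\kappa-\alpha)_+<\min\Big\{\frac n2,\,a_*\Big\},
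 \qquad\text{where}\quad
 a_*\defs
 \begin{cases}
  n-2-p(m-1), & m\ge1,\\[2pt]
  n-\frac{2}{2-m}, & m<1.
 \end{cases}
\end{equation}
Then there is $r_1\in(0,R)$, independent of $u_0$, such that in both \textup{(JL)} and \textup{(PE)}
the conditions
\begin{equation}\label{conc}
 \int_{B_{r_1}(0)}u_0\ge M_1
\end{equation}
and
\begin{equation}\label{pw}
 u(x,t)\le K|x|^{-p}\qquad\text{for }x\in\Omega\setminus\{0\},\ 0<t<\min\{T,\tmax\}
\end{equation}
imply that $\tmax<T$ and
\begin{equation}\label{bu}
 \limsup_{t\nearrow\tmax}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty.
\end{equation}
\end{theorem}

We also verify \eqref{pw}, and so obtain an unconditional statement.

\begin{theorem}\label{th:uncond}
Let $m<\frac{2n-2}{n}$ and consider one of the following situations.
\begin{enumerate}
 \item The system is \textup{(JL)}, $\lambda$ is nonincreasing, $\mu$ is nondecreasing,
   and \eqref{cond} holds with $p=n$.
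 \item The system is \textup{(PE)} or \textup{(JL)}, and \eqref{cond} holds with $p=\frac{2(n-1)}{m}$.
\end{enumerate}
Then there is $r_1\in(0,R)$ such that every radially nonincreasing $u_0$ satisfying \eqref{init}
and \eqref{conc} leads to $\tmax<\infty$ and \eqref{bu}.
In particular, finite-time blow-up occurs for every mass $M_0>0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{th:main} contains \cite[Theorem~1.1]{BFL}.
There $u_0$ is also required to be radially decreasing, and the parameters satisfy $m<1+\frac{n-2}{p}$ and
\[
 p\kappa-\alpha<\min\Big\{\frac n2,\,\tilde a\Big\},\qquad
 \tilde a\defs
 \begin{cases}
  n-2-p(m-1)_+, & m\ge\frac2p,\\[2pt]
  n-1-\frac{pm}{2}, & m<\frac2p.
 \end{cases}
\]
For $m\ge1$ this is exactly \eqref{cond}. For $m<1$ it implies \eqref{cond}, because then
$a_*=n-1-\frac{m}{2-m}>n-1-m\ge\tilde a>0$.

\item Theorem~\ref{th:uncond} contains \cite[Theorem~1.2]{BFL}.
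For (JL) this follows from the previous item.
For (PE), the result in \cite{BFL} assumes $m\ge1$ and \eqref{cond} with $p_0=\frac{n(n-1)}{(m-1)n+1}$,
the exponent coming from the pointwise estimates in \cite{W20,F20}.
Condition \eqref{cond} weakens as $p$ decreases, and $\frac{2(n-1)}m<p_0$ whenever $1\le m<\frac{2n-2}n$.
Explicitly, for these $m$ the condition in Theorem~\ref{th:uncond}~(ii) is
\[
 \kappa<\frac{m\alpha}{2(n-1)}+\min\Big\{\frac{mn}{4(n-1)},\ 1-\frac{mn}{2(n-1)}\Big\}.
\]
\end{enumerate}
\end{remark}

Table~\ref{table} compares the ranges for linear diffusion.
For (JL) they remain below those of \cite{F21}; the gain concerns (PE).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cc|cc}
\toprule
System & \multicolumn{2}{c|}{(JL)} & \multicolumn{2}{c}{(PE)}\\
Work & \cite{BFL} and this note & \cite{F21} & \cite{W18,BFL} & this note\\
\midrule
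$n=3$   & $\frac13$ & $\frac12$ & $\frac16$          & $\frac14$\\
$n\ge4$ & $\frac12$ & $1$       & $\frac1{2(n-1)}$   & $\frac{n}{4(n-1)}$\\
\bottomrule
\end{tabular}
\caption{Blow-up is obtained for all $\kappa$ below the listed value
($m=1$, constant $\lambda,\mu>0$).}
\label{table}
\end{table}

\paragraph{Main ideas.}
Following J\"ager and Luckhaus \cite{JL}, we work with the masses $w$ and $z$ of $u$ and $g$ in $B_r(0)$.
In the variable $s=r^n$, the proofs in \cite{W18,BFL} study $\int_0^{s_0}s^{-\gamma}(s_0-s)w\ds$.
They estimate each harmful term separately against a second functional,
$\int_0^{s_0}s^{-\gamma}(s_0-s)ww_s\ds$, through a pointwise bound for $w$ and Beta integrals.
For (PE) they need a further bound for $z$ in terms of that functional.

From these works we keep the singular weight and the idea of using \eqref{pw} to make the damping linear in $u$.
The simplification comes from three observations.

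First, the cut-off factor $s_0-s$ can be dropped.
The boundary term that diffusion then produces is nonnegative.
The one produced by aggregation is the square of the mass in the ball, and it drives the blow-up by itself.
No second functional is needed.

Second, in both systems $nz-rz_r\le\frac12r^2w$ (Lemma~\ref{lm:z}).
This matches the expression that appears when the taxis term is integrated by parts,
so (PE) costs no more than (JL).

Third, diffusion and damping together act at worst like the addition of a power of $r$ to $z$,
up to a bounded error (Lemma~\ref{lm:loss}).
One integration by parts and one completed square then dispose of all three harmful terms (Lemma~\ref{lm:odi}).

The resulting functional is a local moment $\int_\Omega(1-|x|^b/\rho^b)_+\,u$.
Compactly supported moments were used for systems without source by Biler, Karch and Zienkiewicz \cite{BKZ}.

Theorem~\ref{th:main} is proved in Sections~\ref{sec:prelim}--\ref{sec:proof}.
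Section~\ref{sec:pw} is needed only for Theorem~\ref{th:uncond}.
It uses two classical devices, a two-point maximum principle and an auxiliary function of Bernstein type.
Apart from standard local existence theory, the proofs are self-contained.

\section{Preliminaries}\label{sec:prelim}

We recall the local theory. It follows from the usual fixed point argument and the maximum principle;
see \cite{CW,TW}.

\begin{lemma}\label{lm:local}
For each of \textup{(JL)} and \textup{(PE)}, problem \eqref{prob} has a maximal classical solution with
\[
 u\in C^0(\Ombar\times[0,\tmax))\cap C^{2,1}(\Ombar\times(0,\tmax)),\qquad
 v\in C^{2,0}(\Ombar\times(0,\tmax)).
\]
It is unique, provided that in \textup{(JL)} we normalize $\int_\Omega v=0$.
It is radial, $u\ge0$, and \eqref{bu} holds if $\tmax<\infty$.
\end{lemma}

Note that $g\ge0$ in both systems; in (PE) this is the elliptic maximum principle.
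We fix $T>0$, write $r=|x|$ and set
\[
 \hT\defs\min\{T,\tmax\},\qquad \lambda_1\defs\max\lambda,\qquad
 \omega\defs|\partial B_1(0)|,\qquad M\defs\frac{M_0\ure^{\lambda_1T}}{\omega}.
\]
Moreover, let $D(\xi)\defs(\xi+1)^{m-1}$, $A(\xi)\defs\int_0^\xi D$ and
\[
 w(r,t)\defs\int_0^rs^{n-1}u(s,t)\ds,\qquad z(r,t)\defs\int_0^rs^{n-1}g(s,t)\ds.
\]
Integrating the two equations in \eqref{prob} over $B_r(0)$ gives
\begin{align}
 w_t&=r^{n-1}\big(A(u)_r-uv_r\big)+\int_0^rs^{n-1}\big(\lambda u-\mu u^{1+\kappa}\big)\ds,\label{wt}\\
 r^{n-1}v_r&=z-w.\label{vr}
\end{align}
At $r=R$ these yield $w_t\le\lambda_1w$ and $z=w$. Since $w$ and $z$ are nondecreasing in $r$, it follows that
\begin{equation}\label{mass}
 0\le w\le M\quad\text{and}\quad 0\le z\le M\qquad\text{in }[0,R]\times(0,\hT).
\end{equation}
The next lemma contains all further information on the signal that we need.

\begin{lemma}\label{lm:z}
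In $(0,R)\times(0,\hT)$ we have
\[
 nz-rz_r\le\tfrac12r^2w\qquad\text{and}\qquad z\le(1+R^{-2})Mr^2.
\]
\end{lemma}

\begin{proof}
Either $g_r=0$ or $g_r=v_r$, so $g_r\ge-r^{1-n}w$ by \eqref{vr}. Hence
\[
 nz-rz_r=nz-r^ng=-\int_0^rs^ng_r(s,t)\ds\le\int_0^rs\,w(s,t)\ds\le\tfrac12r^2w.
\]
In particular $(r^{-n}z)_r\ge-\frac M2r^{1-n}$.
Integration over $(r,R)$ gives $r^{-n}z\le MR^{-n}+\frac{M}{2(n-2)}r^{2-n}$, which implies the second claim.
\end{proof}

\section{Detecting finite-time blow-up}\label{sec:odi}

In this section and the next, we assume \eqref{cond} and \eqref{pw}.
Define $a$, $\delta$ and $b$ by
\begin{equation}\label{exponents}
 a-\delta=(p\kappa-\alpha)_+,\qquad a+\delta=\min\Big\{\frac n2,\,a_*\Big\},\qquad b=n-2a.
\end{equation}
By \eqref{cond}, we have $0<\delta\le a$ and $b>0$.
For $0<\rho<\rho_0\defs\min\{1,R,\sqrt a\}$ we consider
\begin{equation}\label{y}
 y(t)\defs\int_0^\rho\Big(1-\frac{r^b}{\rho^b}\Big)r^{n-1}u(r,t)\dr
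 =\frac{b}{\rho^b}\int_0^\rho r^{b-1}w(r,t)\dr.
\end{equation}
This function belongs to $C^0([0,\hT))\cap C^1((0,\hT))$ and satisfies $0\le y(t)\le w(\rho,t)\le M$.
The constants $C_1$ and $C_2$ below depend on neither $u_0$ nor $\rho$.

The pointwise bound is used only in the following estimate of diffusion and damping.

\begin{lemma}\label{lm:loss}
There is $C_1>0$ such that in $(0,\rho_0)\times(0,\hT)$,
\[
 (n+b-2)\,r^{n+b-3}A(u)+\tfrac1b\,r^{n-1}\mu u^{1+\kappa}
 \le C_1\big(r^{\delta-1}+r^{\delta-a}w_r\big).
\]
\end{lemma}

\begin{proof}
As $r<1$ and $\alpha-p\kappa\ge\delta-a$, \eqref{pw} gives
$r^{n-1}\mu u^{1+\kappa}\le\mu_1K^\kappa r^{\delta-a}w_r$.

For the first term, put $X\defs r^{n-a}u$ and note that $n+b-3=2(n-a)-3$.
If $m\ge1$, we use $A(u)\le u(u+1)^{m-1}$ and $u+1\le(K+1)r^{-p}$.
If $m<1$, we use $A(u)\le u^m/m$. This gives
\[
 r^{n+b-3}A(u)\le
 \begin{cases}
  (K+1)^{m-1}\,r^{a_*-a-1}X, & m\ge1,\\[2pt]
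  \frac1m\,r^{(2-m)(a_*-a)-1}X^m, & m<1.
 \end{cases}
\]
Since $a_*-a\ge\delta$, either expression is at most a constant multiple of
$r^{\delta-1}(1+X)=r^{\delta-1}+r^{\delta-a}w_r$.
\end{proof}

We can now derive the differential inequality for $y$.

\begin{lemma}\label{lm:odi}
There is $C_2>0$ such that for all $\rho\in(0,\rho_0)$,
\[
 y'\ge\frac{b}{\rho^n}\Big(\frac{y^2}{2}-C_2\rho^{\min\{a,2\}}\Big)\qquad\text{in }(0,\hT).
\]
\end{lemma}

\begin{proof}
By \eqref{vr}, $-r^{n-1}uv_r=r^{1-n}(w-z)w_r$.
We multiply \eqref{wt} by $r^{b-1}$, drop the term containing $\lambda$ and integrate over $(0,\rho)$.
As $\int_0^\rho r^{b-1}\dr\le\frac1b$, we obtain
\[
 \frac{\rho^b}{b}\,y'\ge\int_0^\rho r^{n+b-2}A(u)_r\dr+\int_0^\rho r^{-2a}(w-z)w_r\dr
   -\frac1b\int_0^\rho r^{n-1}\mu u^{1+\kappa}\dr.
\]
We integrate by parts in the first integral, discard the boundary term $\rho^{n+b-2}A(u(\rho,t))\ge0$,
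and apply Lemma~\ref{lm:loss}. With $\zeta\defs z+C_1r^{a+\delta}$, the result is
\begin{equation}\label{step1}
 \frac{\rho^b}{b}\,y'\ge\int_0^\rho r^{-2a}(w-\zeta)w_r\dr-\frac{C_1}{\delta}.
\end{equation}
A second integration by parts gives
\begin{equation}\label{step2}
 \int_0^\rho r^{-2a}(w-\zeta)w_r\dr
 =\rho^{-2a}\Big(\frac{w^2}{2}-w\zeta\Big)\Big|_{r=\rho}
  +\int_0^\rho r^{-2a-1}w\,\big(aw+r\zeta_r-2a\zeta\big)\dr.
\end{equation}
There is no contribution from $r=0$, because $w=O(r^n)$ for fixed $t$ and $2a<n$.
From $2a<n$, Lemma~\ref{lm:z} and $r^2\le a$ we infer that
\[
 r\zeta_r-2a\zeta\ge(rz_r-nz)-(a-\delta)C_1r^{a+\delta}\ge-\frac a2\,w-aC_1r^{a+\delta}.
\]
The last integrand in \eqref{step2} is therefore at least
\[
 a\,r^{-2a-1}\Big(\frac{w^2}{2}-C_1r^{a+\delta}w\Big)\ge-\frac a2\,C_1^2\,r^{2\delta-1}.
\]
We insert this into \eqref{step1}, multiply by $\rho^{2a}$ and use $y\le w(\rho,\cdot)\le M$ to find
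\[
 \frac{\rho^n}{b}\,y'\ge\frac{y^2}{2}-M\zeta(\rho,\cdot)
   -\Big(\frac{C_1}{\delta}+\frac{aC_1^2}{4\delta}\Big)\rho^{2a}.
\]
Since $\zeta(\rho,\cdot)\le(1+R^{-2})M\rho^2+C_1\rho^{a}$ by Lemma~\ref{lm:z}, the claim follows.
\end{proof}

\section{Conditional blow-up: Proof of Theorem~\ref{th:main}}\label{sec:proof}

It remains to note that a bounded function cannot grow at a fixed rate for long.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\eta\defs\frac{M_1}{2\omega}$. Choose $\rho\in(0,\rho_0)$ so small that
\[
 C_2\rho^{\min\{a,2\}}\le\frac{\eta^2}{4}\qquad\text{and}\qquad\frac{4M\rho^n}{b\eta^2}<T,
\]
and set $r_1\defs2^{-1/b}\rho$.
The weight $1-r^b/\rho^b$ in \eqref{y} is at least $\frac12$ on $(0,r_1)$, so \eqref{conc} gives $y(0)\ge\eta$.
By Lemma~\ref{lm:odi}, $y'>0$ wherever $y>\eta/\sqrt2$.
Hence $y\ge\eta$ on $[0,\hT)$, and the same lemma yields $y'\ge\frac{b\eta^2}{4\rho^n}$ on $(0,\hT)$.
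As $0\le y\le M$, we conclude that
\[
 \min\{T,\tmax\}=\hT\le\frac{4M\rho^n}{b\eta^2}<T.
\]
Thus $\tmax<T$, and \eqref{bu} follows from Lemma~\ref{lm:local}.
\end{proof}

\section{Pointwise bounds for \texorpdfstring{$u$}{u}: Proof of Theorem~\ref{th:uncond}}\label{sec:pw}

We no longer assume \eqref{pw}. Both lemmata of this section use the first equation in the form
\begin{equation}\label{nondiv}
 u_t=D(u)\Delta u+D'(u)u_r^2-u_rv_r+u(u-g)+\lambda u-\mu u^{1+\kappa}.
\end{equation}
It is known that (JL) preserves radial monotonicity \cite{W18b,BFL}.
The proofs given there differentiate the equation and approximate the data.
Comparing values at two points avoids both steps.

\begin{lemma}\label{lm:mono}
Consider \textup{(JL)} with $\lambda$ and $u_0$ nonincreasing and $\mu$ nondecreasing in $r$.
Then $u$ is nonincreasing in $r$, and $u\le nMr^{-n}$ in $(0,R)\times(0,\hT)$.
\end{lemma}

\begin{proof}
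Fix $\tau<\hT$, let $N\defs\max_{[0,R]\times[0,\tau]}u$ and choose $\Lambda>2N+\lambda_1$. Suppose that
\[
 \ure^{-\Lambda t}\big(u(s,t)-u(r,t)\big),\qquad 0\le r\le s\le R,\quad 0\le t\le\tau,
\]
has a positive maximum, attained at $(r,s,t)$. Then $r<s$ and $t>0$.
Relative to $[0,R]$, the function $u(\cdot,t)$ has a local minimum at $r$ and a local maximum at $s$.
Since $u_r$ vanishes at $0$ and $R$, it vanishes at both $r$ and $s$, and $\Delta u(s,t)\le0\le\Delta u(r,t)$.
Now \eqref{nondiv}, the monotonicity of $\lambda$ and $\mu$, and the fact that $g\ge0$ is constant in space give
\[
 \Lambda\big(u(s,t)-u(r,t)\big)\le u_t(s,t)-u_t(r,t)\le(2N+\lambda_1)\big(u(s,t)-u(r,t)\big),
\]
a contradiction. So $u$ is nonincreasing in $r$, and hence $\frac1nr^nu\le w\le M$.
\end{proof}

For (PE) we multiply $r^pu$ by a bounded convex function of the mass, in the manner of Bernstein's gradient estimates.
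For monotone solutions of the source-free system, sharper bounds were obtained by a different
maximum principle argument in \cite{SW}.
For $m=1$, the exponent $2(n-1)$ below matches the height of the collapsing rings
constructed in \cite{CGMN} for the source-free system in $\R^n$.

\begin{lemma}\label{lm:bernstein}
Let $m\le\frac{2n-2}{n}$, $p\defs\frac{2(n-1)}{m}$ and $L>0$, and suppose that $u_0\le Lr^{-p}$.
Then in both \textup{(JL)} and \textup{(PE)} we have $u\le2K_0r^{-p}$ in $(0,R)\times(0,\hT)$, where
\[
 K_0\defs\max\Big\{L,\ R^p,\ 16pMR^{p-n},\ \big(256(1+\lambda_1)M^2\big)^{1/m}\Big\}.
\]
\end{lemma}

\begin{proof}
Note that $p\ge n$. Let
\[
 W(r,t)\defs2M-\int_r^Rs^{n-1}u(s,t)\ds\in[M,2M]\qquad\text{and}\qquad Q\defs r^pu\,W^{-1/4}.
\]
Fix $\tau<\hT$ and let $(r,t)$ be a maximum point of $Q$ in $[0,R]\times[0,\tau]$.
It suffices to show that $r^pu\le K_0$ at this point, since then $r^pu\le2^{1/4}K_0$ on the whole rectangle.

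Suppose instead that $r^pu>K_0$ at $(r,t)$, where all quantities are evaluated from now on.
Then $r>0$, $t>0$, $u>1$ and $r^nu>16pM$. We set
\[
 \ell\defs\frac{u_r}{u}\qquad\text{and}\qquad k\defs\frac{W_r}{W}=\frac{r^{n-1}u}{W},
 \qquad\text{so that}\quad rk>8p\ge8n.
\]
We have $(\ln Q)_r=\frac pr+\ell-\frac k4$.
If $r=R$, then $\ell=0$ and $(\ln Q)_r<0$, which is impossible at a maximum.
So $r<R$, and the conditions $(\ln Q)_r=0$ and $(\ln Q)_{rr}\le0$ read
\begin{equation}\label{maxcond}
 \ell=\frac k4-\frac pr\in\Big(0,\frac k4\Big)
 \qquad\text{and}\qquad
 \frac{u_{rr}}{u}\le\ell^2+\frac p{r^2}+\frac k4\Big(\frac{n-1}{r}+\ell-k\Big).
\end{equation}
Write $D=D(u)$ and $D'=D'(u)$.
From \eqref{nondiv}, and from \eqref{wt} evaluated at $r$ and at $R$, we get
\[
 \frac{u_t}{u}\le D\Big(\frac{u_{rr}}{u}+\frac{n-1}{r}\,\ell\Big)+uD'\ell^2-\ell v_r+u+\lambda_1
 \qquad\text{and}\qquad
 \frac{W_t}{W}\ge k(D\ell-v_r)-\lambda_1.
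\]
In both estimates the damping has the favourable sign and has been dropped.
Together with $(\ln Q)_t\ge0$ and \eqref{maxcond}, they give
\[
 0\le\frac{u_t}{u}-\frac{W_t}{4W}
 \le(D+uD')\ell^2+D\Big[\frac p{r^2}+\frac{n-1}{r}\Big(\frac k4+\ell\Big)\Big]-\frac{Dk^2}{4}
   +\frac pr\,v_r+u+2\lambda_1.
\]
Since $m<2$, we have $uD'\le D$, so the first term is at most $\frac18Dk^2$.
The square bracket is at most $\frac{nk}{2r}\le\frac1{16}k^2$.
By \eqref{vr} and \eqref{mass}, $\frac prv_r\le pMr^{-n}\le u$. As $u>1$, we arrive at
\[
 \frac{Dk^2}{16}\le2(1+\lambda_1)u.
\]
Finally, $D\ge\frac12u^{m-1}$ and $k\ge\frac{r^{n-1}u}{2M}$.
Therefore $(r^pu)^m=r^{2n-2}u^m\le256(1+\lambda_1)M^2$, which contradicts $r^pu>K_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uncond}]
Take $T\defs1$. In case (i), Lemma~\ref{lm:mono} gives \eqref{pw} with $p=n$ and $K=nM$.
In case (ii), every radially nonincreasing $u_0$ with \eqref{init} satisfies
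$u_0\le nMr^{-n}\le nMR^{p-n}r^{-p}$.
So Lemma~\ref{lm:bernstein} with $L\defs nMR^{p-n}$ gives \eqref{pw} with $p=\frac{2(n-1)}{m}$ and $K=2K_0$.
In both cases $K$ is independent of $u_0$, and Theorem~\ref{th:main} provides $r_1$.
Any smooth, nonnegative, radially nonincreasing function of mass $M_0$ supported in $B_{r_1}(0)$
is an admissible initial datum.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{BHN} P.~Biler, D.~Hilhorst and T.~Nadzieja.
Existence and nonexistence of solutions for a model of gravitational interaction of particles, II.
\emph{Colloq. Math.} 67 (1994), 297--308.

\bibitem{BKZ} P.~Biler, G.~Karch and J.~Zienkiewicz.
Optimal criteria for blowup of radial and $N$-symmetric solutions of chemotaxis systems.
\emph{Nonlinearity} 28 (2015), 4369--4387. arXiv:1407.4501.

\bibitem{BFL} T.~Black, M.~Fuest and J.~Lankeit.
Relaxed parameter conditions for chemotactic collapse in logistic-type parabolic--elliptic Keller--Segel systems.
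\emph{Z. Angew. Math. Phys.} 72 (2021), Paper No.~96. arXiv:2005.12089.

\bibitem{CW} T.~Cie\'slak and M.~Winkler.
Finite-time blow-up in a quasilinear system of chemotaxis.
\emph{Nonlinearity} 21 (2008), 1057--1076.

\bibitem{CGMN} C.~Collot, T.-E.~Ghoul, N.~Masmoudi and V.~T.~Nguyen.
Collapsing-ring blowup solutions for the Keller--Segel system in three dimensions and higher.
\emph{J. Funct. Anal.} 285 (2023), 110065. arXiv:2112.15518.

\bibitem{F20} M.~Fuest.
Blow-up profiles in quasilinear fully parabolic Keller--Segel systems.
\emph{Nonlinearity} 33 (2020), 2306--2334. arXiv:1909.12244.

\bibitem{F21} M.~Fuest.
Approaching optimality in blow-up results for Keller--Segel systems with logistic-type dampening.
\emph{NoDEA Nonlinear Differential Equations Appl.} 28 (2021), Paper No.~16. arXiv:2007.01184.

\bibitem{JL} W.~J\"ager and S.~Luckhaus.
On explosions of solutions to a system of partial differential equations modelling chemotaxis.
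\emph{Trans. Amer. Math. Soc.} 329 (1992), 819--824.

\bibitem{KS} E.~F.~Keller and L.~A.~Segel.
Initiation of slime mold aggregation viewed as an instability.
\emph{J. Theoret. Biol.} 26 (1970), 399--415.

\bibitem{LMZ} K.~Lin, C.~Mu and H.~Zhong.
A blow-up result for a quasilinear chemotaxis system with logistic source in higher dimensions.
\emph{J. Math. Anal. Appl.} 464 (2018), 435--455.

\bibitem{Nagai} T.~Nagai.
Blow-up of radially symmetric solutions to a chemotaxis system.
\emph{Adv. Math. Sci. Appl.} 5 (1995), 581--601.

\bibitem{SW} Ph.~Souplet and M.~Winkler.
Blow-up profiles for the parabolic--elliptic Keller--Segel system in dimensions $n\ge3$.
\emph{Comm. Math. Phys.} 367 (2019), 665--681. arXiv:1802.03093.

\bibitem{Tanaka} Y.~Tanaka.
Blow-up in a quasilinear parabolic--elliptic Keller--Segel system with logistic source.
\emph{Nonlinear Anal. Real World Appl.} 63 (2022), 103396. arXiv:2103.00159.

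\bibitem{TW} J.~I.~Tello and M.~Winkler.
A chemotaxis system with logistic source.
\emph{Comm. Partial Differential Equations} 32 (2007), 849--877.

\bibitem{W11} M.~Winkler.
Blow-up in a higher-dimensional chemotaxis system despite logistic growth restriction.
\emph{J. Math. Anal. Appl.} 384 (2011), 261--272.

\bibitem{W18b} M.~Winkler.
A critical blow-up exponent in a chemotaxis system with nonlinear signal production.
\emph{Nonlinearity} 31 (2018), 2031--2056.

\bibitem{W18} M.~Winkler.
Finite-time blow-up in low-dimensional Keller--Segel systems with logistic-type superlinear degradation.
\emph{Z. Angew. Math. Phys.} 69 (2018), Paper No.~40.

\bibitem{W20} M.~Winkler.
Blow-up profiles and life beyond blow-up in the fully parabolic Keller--Segel system.
\emph{J. Anal. Math.} 141 (2020), 585--624.

\end{thebibliography}
\end{document}
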